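# A barrier proof of the tube estimates under a local strong Hörmander condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally, Caramellino and Pigato proved two-sided bounds for the probability that a diffusion satisfying a local step-two Hörmander condition stays in an anisotropic tube around a skeleton path. Their proof concatenates short-time density estimates obtained by Malliavin calculus. We give a short proof that uses only Itô's formula, Taylor's formula and optional stopping. The lower bound comes from one explicit quartic polynomial, and the upper bound from the squared Euclidean distance. The proof needs fewer derivatives of the coefficients, and it replaces the exponentially small constants of the original theorem by polynomially small ones.

## 1. Introduction

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion. Let $X$ be a continuous adapted process in $\mathbb R^n$ solving, on $[0,T]$,

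$$dX_t=\sum_{j=1}^d\sigma_j(t,X_t)\circ dW^j_t+b(t,X_t)\,dt,\qquad X_0=x_0 .$$

Write $\partial_gf=\sum_k g^k\partial_{x_k}f$ and $[g,f]=\partial_gf-\partial_fg$. We use the equation in its Itô form, whose drift is $b+\frac12\sum_j\partial_{\sigma_j}\sigma_j$. For $\phi\in L^2([0,T];\mathbb R^d)$, the skeleton $x_t$ starts at $x_0$ and solves

$$\dot x_t=\sum_j\sigma_j(t,x_t)\phi^j_t+b(t,x_t).$$

For $0<R\le1$, let $A_R(t)$ be the $n\times d^2$ matrix with columns $\sqrt R\,\sigma_j(t,x_t)$ and $R\,[\sigma_i,\sigma_j](t,x_t)$, $i\ne j$. Put

$$|y|_{R,t}^2=\big\langle (A_R(t)A_R(t)^\top)^{-1}y,\,y\big\rangle .$$

For $\mu\ge1$ and $0<h\le1$, let $L(\mu,h)$ be the class of nonnegative functions with $f(t)\le\mu f(s)$ whenever $|t-s|\le h$. Throughout, $\kappa:[0,T]\to[1,\infty)$ and $\lambda,R:[0,T]\to(0,1]$ are Borel functions satisfying the following hypotheses.

**(H1)** For each $t$, on the set $\{(s,y):s\ge0,\ |s-t|\le1,\ |y-x_t|<1\}$,
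$$\sum_{|\alpha|\le1}|\partial_x^\alpha b|+\sum_j\sum_{|\alpha|\le2}|\partial_x^\alpha\sigma_j|+\sum_j\sum_{|\alpha|\le1}|\partial_t\partial_x^\alpha\sigma_j|\le\kappa_t .$$

**(H2)** $|A_1(t)^\top\xi|\ge\lambda_t|\xi|$ for all $t$ and all $\xi\in\mathbb R^n$.

**(H3)** $R,\kappa,\lambda\in L(\mu,h)$.

The event of interest is

$$\mathcal T=\Big\{\sup_{t\le T}|X_t-x_t|_{R_t,t}\le1\Big\}.$$

### 1.2 Previous results

The following is Theorem 2.2 of [3], where $\kappa_t$ is called $n_t$. That paper assumes more than (H1)–(H3). It requires bounds on four space derivatives of $\sigma_j$ and $b$ and on their time derivatives, and also $|\phi|^2\in L(\mu,h)$.

**Theorem A (Bally–Caramellino–Pigato).** *There are $K,q,K_*,q_*>0$ with the following property. Put*

$$H_t=K\Big(\frac{\mu\kappa_t}{\lambda_t}\Big)^q,\qquad R_t^*=\exp\Big(-K_*\Big(\frac{\mu\kappa_t}{\lambda_t}\Big)^{q_*}\mu^{2q_*}\Big)\Big(h\wedge\inf_{0<\delta\le h}\frac{\delta}{\int_t^{t+\delta}|\phi_s|^2ds}\Big).$$

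*If $R_t\le R_t^*$ for all $t$, then*

$$\exp\Big(-\int_0^TH_t\Big(\frac1{R_t}+|\phi_t|^2\Big)dt\Big)\le\mathbb P(\mathcal T)\le\exp\Big(-\int_0^Te^{-H_t}\Big(\frac1{R_t}+|\phi_t|^2\Big)dt\Big).$$

The only proof I know is that of [2, 3], published as the fifty-page article [4]. It first establishes two-sided short-time density bounds, using a conditionally Gaussian decomposition of the stochastic Taylor expansion, a quantitative support estimate, local inversion and Malliavin calculus. It then compares the norms at different base points and concatenates the density bounds along a time grid.

Tube estimates go back to Stroock and Varadhan [10]. Lower bounds for locally elliptic processes are in [5]. Bally and Caramellino [1] used the conditionally Gaussian decomposition to prove a lower bound in the present setting, for constant radius and arbitrary $\phi\in L^2$. Pigato [8] treats a weak Hörmander condition in the plane. Carfagnini and Gordina [6] prove small-ball asymptotics for Brownian motion on the Heisenberg group.

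### 1.3 What is new

We give a direct proof of the following stronger statement. Set

$$N_t=2\mu\kappa_t/\lambda_t\ \ge 2 .$$

**Theorem 1.** *Assume* (H1)–(H3). *There is $q$, depending only on $n$ and $d$, such that the following holds with $H_t=N_t^q$.*

(i) *If $R_t\le h$ for all $t$ and $R_t|\phi_t|^2\le1$ for a.e. $t$, then*
$$\mathbb P(\mathcal T)\ge\exp\Big(-\int_0^T\frac{H_t}{R_t}\,dt\Big).$$

(ii) *If $H_tR_t\le h$ for all $t$ and $H_tR_t|\phi_t|^2\le1$ for a.e. $t$, then*
$$\mathbb P(\mathcal T)\le2\exp\Big(-\int_0^T\frac{dt}{H_tR_t}\Big).$$
*The factor $2$ can be omitted if $T\ge H_0R_0$, and in particular if $T\ge h$.*

**Corollary 2.** *Assume* (H1)–(H3), *and let $q$ and $H$ be as in Theorem 1.*

(a) *Theorem A holds for every $T>0$, with $K=2^q$, $q_*=1$ and $K_*=q+\log^+(h/T)$.*

(b) *If also $|\phi|^2\in L(\mu,h)$, then, with no smallness condition on $R$,*
$$\mathbb P(\mathcal T)\ge\exp\Big(-\int_0^TH_t\Big(\frac1h+\frac1{R_t}+|\phi_t|^2\Big)dt\Big).$$

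Part (b) is the supplementary lower bound of [3, Theorem 3.9]. The constants in (a) depend only on the dimensions when $T\ge h$. The term $\log^+(h/T)$ cannot be dropped, even for Brownian motion (Section 5). Theorem 1 improves the factor $e^{-H_t}$ of Theorem A to the order $1/H_t$, and it makes the restriction on the radius polynomial in $N_t$.

### 1.4 The idea

Let $V$ be an Itô process. One can bound from below the probability that $V$ stays under $\frac12$ by showing that $(\frac12-V)^2$, times an exponential weight, is a submartingale. This device is classical for nondegenerate processes; see for example Krylov [7, Lemma 3.4(i)]. It works provided that, near the level $\frac12$, the process $V$ has either nonzero noise or negative drift.

To construct such a $V$, we describe $X-x$ by a first-order part $z\in\mathbb R^d$ and a second-order remainder $u\in\mathbb R^n$. The extra variables are in the spirit of the Rothschild–Stein lifting [9], and $z$ is produced by a linear feedback, as for an observer in control theory. We take

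$$V=|z|^4+|u|^2-|J(u)z|^2,$$

where $J(u)$ is the antisymmetric matrix of the normalized brackets paired with $u$. The first two terms are the fourth power of a Korányi-type gauge. Antisymmetry gives $V$ nonzero noise away from $z=0$. Near $z=0$, the feedback and the last term give $V$ a negative drift, which is exactly what (H2) controls.

## 2. Conventions

Matrices carry the Hilbert–Schmidt norm. We often omit the index $t$. Estimates involving $\phi$ or a time derivative hold for a.e. $t$.

**The symbol $O(g)$ denotes a quantity of norm at most $N_t^C g$, where $C$ depends only on $n$ and $d$.** In particular, $C$ never depends on the exponents $p$ and $q$ chosen below. Since $N\ge2$, dimensional constants are $O(1)$, as are $\mu$, $\kappa$ and $1/\lambda$.

**Coefficients along the skeleton.** Put

$$Y=X-x,\qquad S_j=\sigma_j(t,x_t),\qquad S=(S_1,\dots,S_d),\qquad a_{ij}=\partial_{\sigma_i}\sigma_j(t,x_t).$$

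Thus $[\sigma_i,\sigma_j](t,x_t)=a_{ij}-a_{ji}$. By (H1), $S$ and $a_{ij}$ are absolutely continuous in $t$, and

$$\sum_{i,j}|a_{ij}|\le\kappa\sum_j|S_j|\le\kappa^2,\qquad \dot S=O(1+|\phi|),\qquad\dot a_{ij}=O(1+|\phi|).\tag{1}$$

Together with (H2), this gives

$$\lambda\le|A_1|\le3\kappa\sum_j|S_j|\le3\kappa^2 .\tag{2}$$

**The norm.** We have $|y|_{R,t}=\min\{|v|:A_R(t)v=y\}$, which is nonincreasing in $R$. Also $R^2A_1A_1^\top\le A_RA_R^\top\le RA_1A_1^\top$. Hence, for $\zeta\in\mathbb R^d$ and $y\in\mathbb R^n$,

$$|S\zeta|_{R,t}\le\frac{|\zeta|}{\sqrt R},\qquad \frac{|y|}{3\kappa^2\sqrt R}\le|y|_{R,t}\le\frac{|y|}{\lambda R}.\tag{3}$$

**Smoothing in time.** Let $f$ be $R$ or $N$. Both belong to $L(\mu^2,h)$, so they are bounded above and away from zero on $[0,T]$. Extend $f$ by $f(T)$ beyond $T$. Let $\log\hat f$ be the piecewise linear interpolation of $\log(\mu^2f)$ at the points $0,h,2h,\dots$. The values of $\mu^2 f$ at the two nodes adjacent to $t$ lie in $[f(t),\mu^4f(t)]$. Therefore

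$$f\le\hat f\le\mu^4f,\qquad\Big|\frac d{dt}\log\hat f\Big|\le\frac{2\log\mu}h\le\frac Nh .\tag{4}$$

Both parts of Theorem 1 remain true when $q$ is increased, so we may choose $q$ separately for each.

## 3. The lower bound

Assume $R\le h$ and $R|\phi|^2\le1$. Let $p\ge1$ be a large exponent, which will depend only on $n$ and $d$. Define the deterministic functions

$$\varepsilon=\hat N^{-p},\qquad r=\varepsilon\sqrt{\hat R},\qquad m=\hat N^3,\qquad c_{ij}=\frac{a_{ij}-a_{ji}}m .$$

Since $\varepsilon\le N^{-p}$, any $O(\varepsilon)$ term is smaller than a prescribed negative power of $N$ once $p$ is large.

By (4), $|\dot r|/r+|\dot m|/m\le(p+4)N/h$. Moreover $r^2/h=O(\varepsilon^2)$ and $(p+4)\varepsilon\le3$. Using (1) as well, we find that

$$r(1+|\phi|),\qquad r\dot r,\qquad r^2\dot m/m,\qquad r^2\dot c_{ij}\qquad\text{are all }O(\varepsilon).\tag{5}$$

Since $m\ge8\kappa^3$, (1) also gives $\sum_{i,j}|c_{ij}|\le\frac14$.

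### Step 1. The barrier

Let $Z$ be the $\mathbb R^d$-valued solution of

$$dZ=dW+(w-\phi)\,dt,\qquad w=r^{-2}S^\top(Y-SZ),\qquad Z_0=0 .$$

This equation is linear in $Z$, so it has a continuous adapted solution on $[0,T]$. Define $U$, $z$ and $u$ by

$$Y=SZ+\tfrac12\sum_{i,j}a_{ij}Z^iZ^j+U,\qquad z=\frac Zr,\qquad u=\frac U{mr^2}.\tag{6}$$

Let $B$ be the $n\times d$ matrix with columns $B_j=\sum_iz^ic_{ij}$. Let $J$ be the $d\times d$ matrix with entries $J_{ji}=\langle c_{ij},u\rangle$. Then $J$ is antisymmetric and $B^\top u=Jz$. Set

$$V=|z|^4+|u|^2-|Jz|^2,\qquad\tau=\inf\{t\le T:V_t\ge\tfrac12\},$$

with $\inf\emptyset=\infty$.

If $|z|,|u|\le1$, then $|B|,|J|\le\frac14$, and so $V\ge|z|^4+\frac{15}{16}|u|^2$. As $z_0=0$ and $u_0=0$, the quantity $\max(|z|,|u|)$ cannot reach $1$ before $V$ reaches $\frac12$. Thus, on $[0,\tau\wedge T]$,

$$|z|,|u|\le1,\qquad|B|,|J|\le\tfrac14,\qquad0\le V\le\tfrac12 .\tag{7}$$

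All computations in this section take place on that interval.

By (6) and (7), $Y=rSz+O(r^2)$. Hence $Y=O(\varepsilon)$, and by (3),

$$|Y|_{R_t,t}\le r/\sqrt R+O(r^2/R)=O(\varepsilon).$$

Take $p$ so large that $|Y|<1$ and $|Y|_{R_t,t}\le1$. Then (H1) applies on the segment from $x_t$ to $X_t$, and

$$\{\tau>T\}\subset\mathcal T.\tag{8}$$

### Step 2. The equations for $z$ and $u$

Taylor's formula at $x_t$, with $Y=SZ+O(r^2)$, gives

$$dY=\sum_j\Big(S_j+\sum_ia_{ij}Z^i+O(r^2)\Big)dW^j+\Big(\tfrac12\sum_ja_{jj}-S\phi+O(r)\Big)dt .$$

By (6), $w=mS^\top u+O(|z|)$. In particular $w=O(1)$. Itô's formula, (1) and (5) then give

$$d\Big(SZ+\tfrac12\sum_{i,j}a_{ij}Z^iZ^j\Big)=\sum_j\Big(S_j+\tfrac12\sum_i(a_{ij}+a_{ji})Z^i\Big)dW^j+\Big(\tfrac12\sum_ja_{jj}+Sw-S\phi+O(\varepsilon)\Big)dt .$$

Here $O(\varepsilon)$ collects the terms $\dot SZ$, $\dot a_{ij}Z^iZ^j$ and $(a_{ij}+a_{ji})Z^i(w-\phi)^j$, each of which is $O(r(1+|\phi|))$. Subtracting the two equations,

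$$dU=\big(\tfrac12mrB+O(r^2)\big)dW+\big(-Sw+O(\varepsilon)\big)dt .$$

Now divide $Z$ by $r$ and $U$ by $mr^2$, using (5) for the derivatives of these factors. We obtain

$$\begin{aligned}dz&=\frac{dW}r+O(\varepsilon)\frac{dt}{r^2},\\ du&=\big(\tfrac12B+O(\varepsilon)\big)\frac{dW}r+\big(-SS^\top u+O(|z|+\varepsilon)\big)\frac{dt}{r^2}.\end{aligned}\tag{9}$$

### Step 3. The noise and the drift of $V$

As a function of $(t,z,u)$, the barrier satisfies

$$\nabla_zV=4|z|^2z-2J^\top Jz,\qquad\nabla_uV=2u-2BJz,\qquad\tfrac12\Delta_zV=2(d+2)|z|^2-|J|^2 .$$

Its first and second derivatives in $(z,u)$ are $O(1)$, and $r^2\partial_tV=O(\varepsilon)$ by (5). Apply Itô's formula and write

$$dV=\frac{\langle\gamma,dW\rangle}r+\beta\,\frac{dt}{r^2}.$$

*The noise.* By (9),

$$\gamma=\nabla_zV+\tfrac12B^\top\nabla_uV+O(\varepsilon)=g-(2J^\top J+B^\top B)Jz+O(\varepsilon),\qquad g:=4|z|^2z+Jz .$$

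Since $Jz\perp z$, we have both $|g|\ge4|z|^3$ and $|g|\ge|Jz|$. By (7), $|2J^\top J+B^\top B|\le\frac3{16}<\frac12$. Therefore

$$2|z|^3\le\tfrac12|g|\le|\gamma|+O(\varepsilon).\tag{10}$$

*The drift.* The coefficient of $dW/r$ in $du$ is $O(|z|+\varepsilon)$. So every second-order Itô term containing a $u$-derivative contributes $O(|z|+\varepsilon)$ to $\beta$. It follows that

$$\beta=-\langle\nabla_uV,SS^\top u\rangle+\tfrac12\Delta_zV+O(|z|+\varepsilon)=-2|S^\top u|^2-|J|^2+O(|z|+\varepsilon).$$

The Hörmander condition (H2) says precisely that

$$|S^\top u|^2+m^2|J|^2=|A_1^\top u|^2\ge\lambda^2|u|^2 .$$

Since $m\ge1$ and $|u|^2\ge V-|z|$, we conclude that

$$\beta\le-(\lambda/m)^2\,V+O(|z|+\varepsilon).\tag{11}$$

### Step 4. The submartingale

By (10), (11) and $V\ge0$, there is $C=C(n,d)$, independent of $p$, such that with $M=N^C$,

$$|z|^3\le|\gamma|+M\varepsilon,\qquad\beta\le-V/M+M|z|+M\varepsilon .$$

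Use the inequality $|z|\le\delta+|z|^3/\delta^2$ with $\delta=1/(4M^2)$. This gives

$$\beta\le-\frac VM+\frac1{4M}+16M^5|\gamma|+17M^6\varepsilon .$$

Fix $p$ so large that also $17M^6\varepsilon\le1/(4M)$. With $\psi=\frac12-V\in[0,\frac12]$, we get

$$\beta\le\psi+16M^5|\gamma| .$$

Completing the square, we see that the drift of $\psi^2$ satisfies

$$\frac{|\gamma|^2-2\psi\beta}{r^2}\ \ge\ \frac{|\gamma|^2-32M^5\psi|\gamma|-2\psi^2}{r^2}\ \ge\ -\frac{258M^{10}}{r^2}\,\psi^2 .$$

By (4), $\hat N\le N^5$, so $r^{-2}\le N^{10p}/R$. Hence $258M^{10}r^{-2}\le H/R$ if $q\ge10C+10p+9$.

Consequently the process $\psi_t^2\exp\big(\int_0^tH_s/R_s\,ds\big)$, stopped at $\tau$, is a bounded submartingale. We have $\psi_0^2=\frac14$ and $\psi^2\le\frac14$, and $\psi_\tau=0$ on $\{\tau\le T\}$. Therefore

$$\frac14\le\frac14\exp\Big(\int_0^T\frac{H_t}{R_t}\,dt\Big)\,\mathbb P(\tau>T).$$

By (8), this proves Theorem 1(i). ∎

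## 4. The upper bound

Assume $HR\le h$ and $HR|\phi|^2\le1$, where $H=N^q$ and $q$ is to be chosen. Put

$$\eta=N^{-q/2},\qquad\rho=\hat N^2\sqrt{\hat R},\qquad v=|Y|^2/\rho^2,\qquad\theta=\inf\{t\le T:v_t\ge1\}.$$

By (4), $\rho(1+|\phi|)=O(\eta)$ and $\rho\dot\rho=O(R/h)=O(\eta)$. Take $q$ large enough that $\rho<1$. On $\mathcal T$, (3) gives $|Y|\le3\kappa^2\sqrt R<\rho$ at all times. Hence $\mathcal T\subset\{\theta>T\}$.

On $[0,\theta\wedge T]$, (H1) shows that $Y$ has diffusion matrix $S+O(\rho)$ and drift $O(1+|\phi|)$. By Itô's formula, the drift of $v$ is

$$\rho^{-2}\Big(|S|^2+O\big(\rho(1+|\phi|)\big)-2\rho\dot\rho\,v\Big)=\rho^{-2}\big(|S|^2+O(\eta)\big).$$

By (2), $1/|S|=O(1)$. So for all large $q$ this drift is at least

$$\frac{|S|^2}{2\rho^2}\ge\frac2{N^cR},$$

where $c=c(n,d)>0$ does not depend on $q$.

Let $I_t=\int_0^tds/(N_s^cR_s)$. Since $1\le2-v\le2$, the process $(2-v_t)e^{I_t}$, stopped at $\theta$, is a bounded positive supermartingale starting at $2$. Therefore

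$$\mathbb P(\mathcal T)\le\mathbb P(\theta>T)\le2e^{-I_T}.$$

Take also $q\ge3c+2$. Then $I_T\ge2\int_0^Tdt/(H_tR_t)$, which proves the bound with the factor $2$.

Finally, suppose $T\ge t_0:=H_0R_0$. Since $t_0\le h$, (H3) gives

$$N_t^cR_t\le\mu^{2c+1}N_0^cR_0\le N_0^{3c+1}R_0\qquad\text{on }[0,t_0].$$

Hence $I_T\ge N_0^{q-3c-1}\ge2$, and so

$$2e^{-I_T}\le e^{-I_T/2}\le\exp\Big(-\int_0^T\frac{dt}{H_tR_t}\Big).$$

This proves Theorem 1(ii). ∎

## 5. Proof of Corollary 2

**(a)** Let $\nu=\mu\kappa_t/\lambda_t\ge1$. Then $H_t=(2\nu)^q=K\nu^q$. Since $2\nu\le e^\nu$, our choice of $K_*$ gives

$$\exp(-K_*\nu\mu^2)\le H_t^{-1}\min(1,T/h).$$

So $R_t\le R_t^*$ implies

$$H_tR_t\le h\wedge T\qquad\text{and}\qquad H_tR_t\cdot\frac1\delta\int_t^{t+\delta}|\phi_s|^2ds\le1\quad\text{for small }\delta>0 .$$

Letting $\delta\downarrow0$ gives $H_tR_t|\phi_t|^2\le1$ for a.e. $t$. Thus both parts of Theorem 1 apply, and the factor $2$ can be omitted.

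The lower bound of Theorem A follows at once from (i). The upper bound follows from (ii), because

$$e^{-H_t}\Big(\frac1{R_t}+|\phi_t|^2\Big)\le\frac{2e^{-H_t}}{R_t}\le\frac1{H_tR_t}.$$

**(b)** The function $R'=(1/h+1/R+|\phi|^2)^{-1}$ belongs to $L(\mu,h)$ and satisfies the hypotheses of Theorem 1(i). Since $R'\le R$, the tube of radius $R'$ is contained in the tube of radius $R$. Apply Theorem 1(i) to $R'$. ∎

**Remark (short horizons).** In [3] the constants are quantified after the data, so they may depend on $T$. Such a dependence is necessary as $T\to0$.

Take $X=W$ in dimension one, $\phi=0$, $\kappa=\lambda=\mu=h=1$, and $R=R^*=e^{-K_*}$. Doob's inequality for $W^4$ gives $\mathbb P(\mathcal T)\ge1-3(T/R)^2$. This exceeds the upper bound $\exp(-e^{-K}T/R)$ of Theorem A whenever $T/R$ is below a constant depending only on $K$. So for fixed $K$, the constant $K_*$ must be at least $\log(1/T)$ minus a constant. This matches the term $\log^+(h/T)$ in Corollary 2.
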